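\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\underline{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Competing Mechanisms with Privately Informed Agents: A Folk Theorem in Terms of Primitives}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes the equilibrium allocations of competing mechanism games with incomplete information in terms of the payoffs and the prior. Principals offer arbitrary finite mechanisms, which may send private signals and make payments. For generic priors and a large enough bound on payments, an allocation is supportable, up to boundary cases, if and only if it is incentive compatible and gives each principal his minmax value. This value is an infimum, over information structures, of linear programs. No separability of payoffs and no equilibrium refinement is needed, and deviator-reporting mechanisms suffice. The minmax value can be transcendental. If agents' payoffs are separable, the equilibrium allocations form a nonempty polytope for every full-support prior. Without payments and signals, no algorithm can approximate the payoff bound in Yamashita's (2010) folk theorem.

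\medskip

\noindent \textit{Keywords}: competing mechanisms, folk theorem, virtual implementation, information design

\noindent \textit{JEL classifications}: C72, D82, D86
\end{abstract}

\section{Introduction}

Firms that share customers, and lobbies that share legislators, deal with people who hold two kinds of private information: their own preferences, and the offers made by competitors. Han and Leal (2024) study the second kind in the games played through agents of Prat and Rustichini (2003). They show that a principal need only ask who has deviated, and that the equilibrium allocations are cut out by minmax values defined directly from the payoffs. Their agents have no private information about preferences.

When both kinds of information are present, the basic question of which allocations can arise has lacked a comparable answer. Yamashita (2010) shows that each principal must receive a min-max-min value. The rivals minimize over all mechanisms, the principal maximizes over all mechanisms, and the agents minimize over all continuation equilibria. To evaluate this bound one has to solve the competing mechanism game itself (see Szentes (2010), Peters (2014) and Han (2023)). Attar, Campioni, Mariotti and Pavan (2025) add that the bound is not even valid once principals can send private signals to agents.

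We answer the question for principals who can send signals and pay money. Payoffs are arbitrary functions of all decisions and all types. We assume that different types of an agent hold different beliefs, which is generic when at least two agents have private information, and that the bound on payments is large enough.

The answer uses a simple object that we call a \emph{threat}. It specifies the rivals' decisions as a function of the agents' types, what the agents are told about those decisions, and which part of their information they ignore. Against a given threat, the best direct mechanism solves a linear program. Let $\V^{m}$ be the infimum of its value over threats against principal $m$. Theorem \ref{thm:folk} shows that, up to boundary cases, the equilibrium allocations are the incentive compatible allocations that give each $m$ at least $\V^{m}$. They are supported by deviator-reporting mechanisms (DRMs), in which the punishment depends on who deviated but not on what he offered.

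The difficult part is that $\V^{m}$ is a lower bound. Its definition lets the deviator respond to a fixed punishment and assumes that agents report truthfully to him. In the game both advantages belong to the other side. The agents can describe his mechanism to the rivals, who then tailor the punishment to it, and the agents can play the equilibrium that is worst for him. We construct a mechanism that takes these advantages back. At negligible cost it elicits the agents' beliefs about the punishment, as far as the punishment affects their preferences over his own decision. It then runs a mechanism suited to those beliefs. What he cannot learn in this way does not enter his incentive constraints, and he protects himself against it by randomizing.

Three further results show what form a characterization can take. First, $\V^{m}$ equals $(1-1/e)/2$ in an example with rational data. So the equilibrium set cannot in general be described by finitely many polynomial inequalities in the data. Second, if agents' payoffs are additively separable across principals, the equilibrium set is an explicit nonempty polytope. This holds for independent types too, and for arbitrarily small payments. Third, we return to mechanisms without signals and to two principals. With payments and distinct beliefs, Yamashita's value is given by a variant of our formula. Without payments, it cannot be approximated by any algorithm.

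Section \ref{sec:model} describes the environment. Section \ref{sec:main} gives the characterization, the example and the separable case. Section \ref{sec:standard} treats mechanisms without signals, and Section \ref{sec:conclusion} states what remains open. All proofs are in the Appendix.

\subsection{Literature Review}

Epstein and Peters (1999) construct universal mechanisms for competing principals. Attar, Campioni and Piaser (2019) and Attar, Campioni, Mariotti and Pavan (2025) show that private signals change the equilibrium set. The latter paper identifies a canonical game with signals. Our game is a finite version of theirs, and our description of play on the path is in the spirit of their revelation principle. What we add is the exact payoff bound. Peters and Troncoso-Valverde (2013) prove a folk theorem with random and correlated outcomes, using communication to correlate the principals' decisions.

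The closest characterization under incomplete information is that of Han (2023), who also uses DRMs. He assumes separable payoffs for agents, and he uses a refinement under which a deviation must be unprofitable in every equilibrium of the deviator's own mechanism. Theorem \ref{thm:folk} needs neither, but it does need payments. Theorem \ref{thm:sep} treats the separable case without the refinement.

Several tools are borrowed. Majority reporting is from Yamashita (2010). Eliciting correlated types with payments is due to Cr\'{e}mer and McLean (1988) and Johnson, Pratt and Zeckhauser (1990). The secret sharing is that of Shamir (1979) and Rabin and Ben-Or (1989). Lemmas \ref{lem:elicit} and \ref{lem:amplify} adapt the virtual implementation of Abreu and Matsushima (1992a,b), and the hierarchies they use resemble those of Bergemann, Morris and Takahashi (2017). In that literature the environment is given. Here it is chosen in response to the mechanism. Whitmeyer (2026) studies when a single principal who expects a bad equilibrium can rely on direct mechanisms.

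Our minmax value is a relative of the minimum potential of Brooks and Du (2024), where an adversarial Nature chooses the information structure. Their work on auctions includes a minimax theorem for that problem (Brooks and Du (2020)). Our example uses the equal-profit distribution familiar from Condorelli and Szentes (2020).

\section{Games Played Through Privately Informed Agents\label{sec:model}}

There are $M\geq 2$ principals and $N\geq 3$ agents. Agent $n$ knows her type $\theta_{n}$, which lies in a finite set $\Theta_{n}$. The profile $\theta\in\Theta$ has a full-support prior $p$. Principal $m$ takes a decision $x^{m}$ in a finite set $X^{m}$ and pays $t_{n}^{m}\in[0,B]$ to agent $n$. We assume $B>0$, except in Theorem \ref{thm:standard}(b). Net payoffs are
\begin{equation*}
v^{m}=G^{m}(x^{1},\dots,x^{M},\theta)-\sum_{n}t_{n}^{m},\qquad
u_{n}=F_{n}(x^{1},\dots,x^{M},\theta)+\sum_{m}t_{n}^{m}.
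\end{equation*}
Since payoffs are linear in money, ``paying $t$'' will mean paying $B$ with probability $t/B$. Principal $m$'s \emph{terms} then lie in the finite set $A^{m}=X^{m}\times\{0,B\}^{N}$. An \emph{allocation} is a map $z:\Theta\rightarrow\Delta(\prod_{m}A^{m})$, and $v^{m}(z)$ is $m$'s ex ante payoff from it.

For example, $X^{m}$ can be a finite set of profiles of action-contingent transfer schedules, with agents privately informed about their costs. Substituting their optimal actions, under a fixed tie-breaking rule, gives $G^{m}$ and $F_{n}$. The resulting $F_{n}$ is typically not separable across principals.

Let $D$ be the finite set of profiles $d=(d^{m})_{m}$ of maps $d^{m}:\Theta\rightarrow A^{m}$. An agent may report different types to different principals, which leads to the following notion.

\begin{definition}
An allocation $z$ is incentive compatible (IC) if there is $\mu\in\Delta(D)$ such that $z(\theta)$ is the distribution of $d(\theta)$ for each $\theta$ and, for all $n$ and all $\theta_{n},\hat{\theta}_{n}^{1},\dots,\hat{\theta}_{n}^{M}\in\Theta_{n}$,
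\begin{equation}
\sum_{\theta_{-n},d}p(\theta_{-n}|\theta_{n})\mu(d)\left[u_{n}(d(\theta),\theta)-u_{n}\big((d^{m}(\hat{\theta}_{n}^{m},\theta_{-n}))_{m},\theta\big)\right]\geq 0.  \label{IC}
\end{equation}
\end{definition}

The IC allocations form a polytope. Let $\Delta_{n}$ be the largest change in $F_{n}$ that a change of decisions can cause at a fixed $\theta$, and let $\|\cdot\|$ be the Euclidean norm.

\begin{assumption}\label{ass}
$B\,\|p(\cdot|\theta_{n})-p(\cdot|\theta_{n}')\|^{2}\geq 2\Delta_{n}$ for all $n$ and all $\theta_{n}\neq\theta_{n}'$.
\end{assumption}

If different types hold different beliefs, this holds for all large $B$. Under complete information it is vacuous.

\section{Competing mechanisms\label{sec:main}}

A \emph{mechanism} $\gamma^{m}$ consists of finite signal sets $S_{n}^{m}\subset\mathbb{N}$, a distribution on $\prod_{n}S_{n}^{m}$, finite message sets $C_{n}^{m}\subset\mathbb{N}$, and a rule that assigns a lottery over $A^{m}$ to each profile of signals and messages. There is no bound on the sizes of these sets. A mechanism is \emph{standard} if it sends no signals. Play proceeds in three stages.

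\begin{enumerate}
\item Principals simultaneously post mechanisms, which all agents observe.
\item Each agent learns her type and her signals, and sends a private message to each principal.
\item The mechanisms determine the terms.
\end{enumerate}

The random draws of different mechanisms are independent of each other and of $\theta$. A \emph{continuation equilibrium} is a mixed Bayes--Nash equilibrium of the finite game that a profile of mechanisms induces among the agents.

\begin{definition}
An $\varepsilon$-equilibrium consists of a Borel selection of a continuation equilibrium for every profile of mechanisms, and of mixed strategies for the principals from which no principal can deviate and gain more than $\varepsilon$. An equilibrium is a $0$-equilibrium.
\end{definition}

\begin{lemma}\label{lem:IC}
Every continuation equilibrium induces an IC allocation.
\end{lemma}

\begin{proof}
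See Appendix A.
\end{proof}

\subsection{Threats and Deviator-Reporting Mechanisms}

Fix a principal $m$. Write $x\in X=X^{m}$ for his decision and $y\in Y=\prod_{k\neq m}X^{k}$ for those of his rivals. Fix $x^{\circ}\in X$ and put
\begin{equation*}
f_{n}(x,y,\theta)=F_{n}(x,y,\theta)-F_{n}(x^{\circ},y,\theta).
\end{equation*}

A \emph{scenario} $\omega=(\rho,b)$ consists of a distribution $\rho$ on a finite set $\Lambda=\prod_{n}\Lambda_{n}$ and a map $b:\Theta\times\Lambda\rightarrow\Delta(Y)$. A profile $\lambda$ is drawn from $\rho$ independently of $\theta$, and $y$ is drawn from $b(\theta,\lambda)$. Agent $n$ observes her \emph{extended type} $\tau_{n}=(\theta_{n},\lambda_{n})$. Extended types of probability zero are disregarded. A \emph{public mixture} of finitely many scenarios draws one of them and includes its index in every $\lambda_{n}$.

\begin{definition}
A labeling $\ell$ maps the extended types of each agent $n$ onto a set $L_{n}$. It is sufficient if, for all $n$, $l_{-n}$ and $x$, the numbers
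\begin{equation}
\Pr(\ell_{-n}=l_{-n}\mid\tau_{n})\quad\text{and}\quad\E\big[f_{n}(x,y,\theta)\one\{\ell_{-n}=l_{-n}\}\mid\tau_{n}\big]  \label{suff}
\end{equation}
depend on $\tau_{n}$ only through $\ell_{n}(\tau_{n})$. A threat against $m$ is a scenario with a sufficient labeling.
\end{definition}

Sufficiency means that if the other agents use only their labels in dealing with $m$, agent $n$ loses nothing by doing the same. The identity labeling is always sufficient. For a threat and a label profile $l\in L=\prod_{n}L_{n}$, let
\begin{equation*}
\pi(l)=\Pr(\ell=l),\quad
\phi_{n}(x,l)=\E[f_{n}(x,y,\theta)\one\{\ell=l\}],\quad
w(x,l)=\E[G^{m}(x,y,\theta)\one\{\ell=l\}].
\end{equation*}
The best direct mechanism against the threat has the value
\begin{equation}
W^{m}(\omega,\ell)=\max_{q,t}\ \sum_{l}\Big[\sum_{x}q(x|l)w(x,l)-\pi(l)\sum_{n}t_{n}(l)\Big],  \label{LP}
\end{equation}
where $q:L\rightarrow\Delta(X)$ and $t:L\rightarrow[0,B]^{N}$ satisfy, for all $n$, $l_{n}$ and $l_{n}'$,
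\begin{equation}
\sum_{l_{-n}}\Big[\sum_{x}\big(q(x|l)-q(x|l_{n}',l_{-n})\big)\phi_{n}(x,l)+\pi(l)\big(t_{n}(l)-t_{n}(l_{n}',l_{-n})\big)\Big]\geq 0.  \label{LPIC}
\end{equation}
Principal $m$'s \emph{minmax value} is
\begin{equation}
\V^{m}=\inf_{\text{threats }(\omega,\ell)}W^{m}(\omega,\ell).  \label{minmax}
\end{equation}
No general mechanism and no continuation equilibrium appears in (\ref{minmax}).

In a \emph{DRM}, an agent names a deviating principal or says that there is none, reports her type, and forwards some random numbers that principals have sent her. The principal applies the direct rule attached to the name given by a strict majority. The random numbers allow principals to correlate their decisions without informing any single agent. Appendix B gives the details.

\subsubsection{Equilibrium characterization}

We first show that DRMs can carry out any threat, whatever the deviator offers.

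\begin{proposition}\label{prop:DRM}
Let Assumption \ref{ass} hold and $N\geq 4$. Take an IC allocation $z$ and a threat $(\omega^{m},\ell^{m})$ against each $m$. There are DRMs and a Borel selection of continuation equilibria such that $z$ results if nobody deviates, and every unilateral deviation by $m$ gives him at most $W^{m}(\omega^{m},\ell^{m})$. If $N=3$, the same holds for IC allocations arbitrarily close to $z$.
\end{proposition}

\begin{proof}
See Appendix B.
\end{proof}

The main step is that no more elaborate punishment does better. It does not use Assumption \ref{ass}.

\begin{proposition}\label{prop:guarantee}
Fix $m$, $\varepsilon>0$ and a bound on the sizes of the rivals' signal and message sets. There is a standard mechanism that gives $m$ at least $\V^{m}-\varepsilon$ against all mechanisms of the rivals within that bound, in every continuation equilibrium.
\end{proposition}

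\begin{proof}
See Appendix C.
\end{proof}

Define
\begin{equation*}
Z^{\ast}=\left\{z:\ z\text{ is IC and }v^{m}(z)\geq\V^{m}\text{ for all }m\right\},
\end{equation*}
and call $z\in Z^{\ast}$ \emph{strict} if $v^{m}(z)>\V^{m}$ for all $m$.

\begin{theorem}[Folk Theorem with Incomplete Information]\label{thm:folk}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(a)] Every equilibrium allocation belongs to $Z^{\ast}$.
\item[(b)] If $N\geq 4$, every strict $z\in Z^{\ast}$ is an equilibrium allocation. If $N=3$, it is a limit of equilibrium allocations.
\item[(c)] If $N\geq 4$, then $Z^{\ast}$ is exactly the set of allocations that are $\varepsilon$-equilibrium allocations for every $\varepsilon>0$.
\end{enumerate}
In (b) and (c), the principals can be taken to use pure strategies and DRMs.
\end{theorem}

\begin{proof}
See Appendix D.
\end{proof}

Two conclusions of Han and Leal (2024) therefore survive private information. The only market information that a principal needs is the deviator's name, and only direct deviations need to be checked. Under complete information, $\V^{m}$ is the usual minmax value against correlated rivals: a threat without signals attains it, and a constant decision is always feasible in (\ref{LP}). Under incomplete information the rivals have a further instrument. By telling agents something about the punishment, they can raise the information rents that the deviator has to pay.

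\subsection{An Example with Two Decisions}

Let $M=2$, $N=4$ and $B=8$. Principal 1 chooses $x\in\{0,1\}$ and principal 2 chooses $y\in\{0,1\}$. Agents 1 and 2 have types in $\{\mathrm{H},\mathrm{L}\}$. Each type has probability $1/2$, and the two types agree with probability $3/4$. Agents 3 and 4 have one type each. Let $G^{2}=1-x$, let $F_{n}=0$ for $n\geq 2$, and let
\begin{equation*}
(G^{1},F_{1})=
\begin{cases}
(x+y,\ -xy) & \text{if }\theta_{1}=\mathrm{H},\\
(-3x,\ -2x) & \text{if }\theta_{1}=\mathrm{L}.
\end{cases}
\end{equation*}
Assumption \ref{ass} holds. Principal 1 wants to buy from type H, whose cost is set by principal 2.

\begin{proposition}\label{prop:e}
In this example $\V^{1}=(1-1/e)/2$, and no threat attains it. This number is the infimum of principal 1's equilibrium payoffs.
\end{proposition}

\begin{proof}
See Appendix E.
\end{proof}

Suppose the equilibrium set were described by finitely many polynomial inequalities with rational coefficients, possibly with quantified auxiliary variables. By the Tarski--Seidenberg theorem this infimum would be algebraic, which it is not. The example also shows that the number of signals in (\ref{minmax}) cannot be bounded.

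\subsection{Agents with Separable Payoffs}

Suppose that $F_{n}=\sum_{k}F_{n}^{k}(x^{k},\theta)$, with $G^{m}$ still arbitrary. Then $f_{n}$ does not depend on $y$. Scenarios without signals have a coarsest sufficient labeling (Appendix C), and it does not depend on $b$. It is the measurable partition of Abreu and Matsushima (1992b), and finitely many successive refinements produce it.

Let $\mathcal{Q}^{m}$ be the polytope of pairs $(q,t)$ that satisfy (\ref{LPIC}) for this labeling. Let $\mathcal{B}^{m}$ be the polytope of maps $b:\Theta\rightarrow\Delta(Y)$ that are marginals of IC allocations. Write $v^{m}(q,t;b)$ for the objective in (\ref{LP}), and put
\begin{equation*}
\V_{\mathrm{sep}}^{m}=\max_{(q,t)\in\mathcal{Q}^{m}}\ \min_{b\in\mathcal{B}^{m}}v^{m}(q,t;b).
\end{equation*}
By duality, this is the value of one finite linear program.

\begin{theorem}\label{thm:sep}
Let agents' payoffs be separable and $N\geq 4$. For every full-support prior and every $B>0$, the equilibrium allocations are exactly the IC allocations with $v^{m}(z)\geq\V_{\mathrm{sep}}^{m}$ for all $m$. They form a nonempty polytope, and DRMs support all of them.
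\end{theorem}

\begin{proof}
See Appendix F.
\end{proof}

\section{Mechanisms without Signals\label{sec:standard}}

Now let $M=2$ and allow only standard mechanisms. Yamashita's payoff bound for this class of mechanisms is
\begin{equation*}
\V_{\mathrm{Y}}^{m}=\inf_{\gamma^{-m}}\ \sup_{\gamma^{m}}\ \min_{\text{continuation equilibria}}\E[v^{m}].
\end{equation*}
Let $\V_{\mathrm{ind}}^{m}$ be the infimum in (\ref{minmax}) restricted to public mixtures of scenarios in which $\lambda_{1},\dots,\lambda_{N}$ are independent.

\begin{theorem}\label{thm:standard}
\begin{enumerate}
\item[(a)] If different types of each agent hold different beliefs and $B$ is large enough, then $\V_{\mathrm{Y}}^{m}=\V_{\mathrm{ind}}^{m}$.
\item[(b)] Consider environments with $B=0$, $N=3$ and rational data. No algorithm computes $\V_{\mathrm{Y}}^{1}$ to within $1/20$. Moreover, the set of environments with $\V_{\mathrm{Y}}^{1}<1/10$ is not recursively enumerable.
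\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix G.
\end{proof}

The two parts make precise how (\ref{minmax}) differs from a min-max-min over mechanisms. If a payoff exceeds $\V^{m}$ or $\V_{\mathrm{ind}}^{m}$, one finite threat and one linear program prove it. With rational data, a search through the sizes of threats, using Tarski's decision procedure at each size, finds such a proof. By part (b), no system of finitely checkable proofs can do this for Yamashita's bound in general.

\section{Conclusion\label{sec:conclusion}}

With payments and generic priors, the equilibrium allocations of a competing mechanism game are described by linear incentive constraints and one number for each principal. That number solves an information design problem. Rivals gain nothing from tailoring the punishment to the deviation, because the deviator can elicit the relevant part of the punishment from the agents.

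The results have limits. Mechanisms are finite, and every agent communicates with every principal. When Assumption \ref{ass} fails and payoffs are not separable, we prove only that equilibrium allocations lie in $Z^{\ast}$. Outside the separable case, we do not settle which non-strict allocations arise in exact equilibrium, whether $Z^{\ast}$ is always nonempty, or how fast the infimum in (\ref{minmax}) converges.

\newpage

\section{Appendix}

\subsection*{Appendix A: Proof of Lemma \ref{lem:IC}}

Draw all signals. For each agent $n$ and each type $\theta_{n}$, independently draw a message vector $c_{n}(\theta_{n})=(c_{n}^{m}(\theta_{n}))_{m}$ from her equilibrium strategy. For each $m$ and $\theta$, independently draw $d^{m}(\theta)$ from the lottery that $\gamma^{m}$ assigns to its signals and the messages $(c_{n}^{m}(\theta_{n}))_{n}$. Let $\mu$ be the distribution of $d$. It generates the equilibrium allocation. An agent can draw her own list $c_{n}(\cdot)$ and send $c_{n}^{m}(\hat{\theta}_{n}^{m})$ to each $m$. This deviation is unprofitable, which is (\ref{IC}). $\blacksquare$

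\subsection*{Appendix B: Proof of Proposition \ref{prop:DRM}}

\textit{The mechanisms.} Let $\mu$ generate $z$ and satisfy (\ref{IC}). There are $M+1$ independent secrets. Principal 1 draws the secret $d$ from $\mu$. For each $m$, principal $m+1$ (modulo $M$) draws $\lambda^{m}$ as in $\omega^{m}=(\rho^{m},b^{m})$ and tells agent $n$ the coordinate $\lambda_{n}^{m}$. He also draws a secret map $\beta^{m}:\Theta\rightarrow Y$, with $\beta^{m}(\theta)$ distributed as $b^{m}(\theta,\lambda^{m})$.

Encode each secret as an element $\xi$ of a large prime field $\mathbb{F}$. The principal who drew it draws a uniform $\kappa\in\mathbb{F}$ and sends agent $n$ the \emph{share} $\xi+\kappa n$. One agent's shares are independent of all secrets and all $\lambda^{m}$. To decode, a principal looks for a line that agrees with at least $N-1$ reported shares. If $N\geq 4$, two such lines agree at two points and hence coincide. So decoding is correct whenever at most one agent lies.

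Each agent sends each principal $k$ a name in $\{0,1,\dots,M\}$, a type and her shares. Let $\hat{\theta}$ be the types reported to $k$. If a strict majority names $0$, he decodes $d$ and sets the terms $d^{k}(\hat{\theta})$. If a strict majority names $m\neq k$, he decodes $\beta^{m}$, takes his own coordinate of $\beta^{m}(\hat{\theta})$, and pays agent $n$
\begin{equation}
B\left(1-\tfrac{1}{2}\big\|p(\cdot|\hat{\theta}_{n})-\one_{\hat{\theta}_{-n}}\big\|^{2}\right)\in(0,B].  \label{score}
\end{equation}
In all other cases, and if decoding fails, he sets fixed terms.

\textit{No deviation.} Agents name $0$ and report truthfully. One agent can affect neither the majority nor the decoded secret, and her signals are independent of $(\theta,d)$. By (\ref{IC}) this is a continuation equilibrium, and it yields $z$.

\textit{A deviation by $m$.} Let $m$ post any mechanism, with signals $s=(s_{n})_{n}$. Consider the auxiliary game in which $(\theta,\lambda,y)$ is drawn from $\omega^{m}$, and agent $n$ observes only her label and $s_{n}$, sends a message to $m$, and receives $f_{n}+t_{n}^{m}$. This finite game has an equilibrium $\sigma$. The signals $s$ are independent of $(\theta,\lambda,y)$. Hence her payoff from each message against $\sigma_{-n}$, given $(\tau_{n},s_{n})$, depends on $\tau_{n}$ only through the numbers (\ref{suff}). So $\sigma_{n}$ remains optimal when she observes $\tau_{n}$.

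In the actual game, let agents play $\sigma$ toward $m$. Toward the others, let them name $m$ and report their types and shares truthfully, filling in missing shares arbitrarily. Again a false name or share has no effect. A false type $\theta_{n}'$ sent to any rival lowers the expectation of (\ref{score}) by $\frac{B}{2}\|p(\cdot|\theta_{n})-p(\cdot|\theta_{n}')\|^{2}\geq\Delta_{n}$. For a fixed message to $m$, false types do not change $m$'s terms and raise $F_{n}$ by at most $\Delta_{n}$. Truthful reports to the rivals are therefore optimal whatever she sends to $m$, and we have a continuation equilibrium.

For $l\in L$, let $(q,t)(l)$ be $m$'s expected terms when $s$ is drawn and each agent plays $\sigma_{n}(l_{n},s_{n})$. An agent with label $l_{n}$ could play $\sigma_{n}(l_{n}',\cdot)$, so (\ref{LPIC}) holds. Hence $m$ earns at most $W^{m}(\omega^{m},\ell^{m})$.

After several deviations, choose any continuation equilibrium. For fixed signal and message sets, the equilibrium correspondences used here have compact graphs and nonempty values, so the choices can be made Borel.

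\textit{Three agents.} Mix $\mu$ with a small weight on a constant profile in which all payments are $B$. This preserves (\ref{IC}). In both kinds of continuation above, each agent now expects at least some $c>0$ from each non-deviating principal, whatever types she reports.

Authenticate each share $\xi_{n}$ as follows. Each agent $n'\neq n$ receives an independent uniform key $(\kappa_{1},\kappa_{2})\in\mathbb{F}^{2}$, and agent $n$ receives the tag $\kappa_{1}\xi_{n}+\kappa_{2}$. These signals tell an agent nothing about the secrets. Agents forward keys and tags. A principal accepts a share if at least one of its two tags matches the reported key. He decodes from two accepted shares, and he pays nothing to an agent whose share of the relevant secret is rejected.

If only agent $n$ lies, both other shares are accepted. Given her information, each $\kappa_{1}$ that guards her share is uniform and independent of types and secrets. A false share is therefore accepted with probability at most $2/|\mathbb{F}|$. Compared with sending the same messages with true shares, she gains $O(1/|\mathbb{F}|)$ and loses at least $c-O(1/|\mathbb{F}|)$. False keys, or false tags on a true share, cannot help her. For large $\mathbb{F}$ honest forwarding is optimal, and the preceding argument applies. $\blacksquare$

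\subsection*{Appendix C: Proof of Proposition \ref{prop:guarantee}}

Fix $m$ and write $\V=\V^{m}$. All mechanisms of $m$ in this appendix are standard. A mechanism $g$ and a scenario $\omega$ define a Bayesian game in which agent $n$ observes $\tau_{n}$ and receives $f_{n}+t_{n}$. Let $\bar{u}$ bound the range of these payoffs, and let $\bar{v}$ bound $|v^{m}|$. A strategy profile is \emph{$\zeta$-optimal} if every message that an extended type uses gives her an interim payoff within $\zeta$ of her best. Let $\psi(g,\omega)$ be $m$'s lowest payoff over the equilibria of this game.

Let $\Omega_{K}$ be the compact set of scenarios with $\Lambda_{n}=\{1,\dots,K\}$ for all $n$. The equilibrium inequalities, written in ex ante form, are closed. Hence $\psi(g,\cdot)$ is lower semicontinuous on $\Omega_{K}$.

In a \emph{lottery} $\sum_{i}\alpha_{i}g_{i}$ of mechanisms, each agent sends a message for every $g_{i}$, and then $g_{i}$ is applied with probability $\alpha_{i}>0$. The $i$th marginal of a $\zeta$-optimal profile is $\zeta/\alpha_{i}$-optimal in $g_{i}$. In particular,
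\begin{equation}
\psi\Big(\sum_{i}\alpha_{i}g_{i},\omega\Big)\geq\sum_{i}\alpha_{i}\psi(g_{i},\omega).  \label{lottery}
\end{equation}

We use the minimax theorem of Kneser (1952) and Fan (1953). If a real function on a product of two convex sets is affine in each variable, and the minimizer's set is compact Hausdorff with the function lower semicontinuous on it, then $\sup\min=\min\sup$.

\subsubsection*{Hierarchies}

Let $h_{n}^{0}$ be a constant. Let $h_{n}^{j+1}(\tau_{n})$ be the finitely supported function that assigns to each value $\eta$ of $h_{-n}^{j}$ the numbers
\begin{equation}
P(\eta)=\Pr(h_{-n}^{j}=\eta\mid\tau_{n}),\qquad
\Phi(x,\eta)=\E\big[f_{n}(x,y,\theta)\one\{h_{-n}^{j}=\eta\}\mid\tau_{n}\big].  \label{hier}
\end{equation}
These objects can be compared across scenarios. By induction, $h_{n}^{j+1}$ determines $h_{n}^{j}$ by a rule that does not depend on the scenario. The \emph{hierarchy} of $\tau_{n}$ is $h_{n}=(h_{n}^{j})_{j}$. Two scenarios are \emph{equivalent}, written $\omega\sim\omega'$, if $h=(h_{n})_{n}$ has the same distribution in both.

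Join two profiles in the support of $\rho$ if they share a coordinate. A scenario is \emph{connected} if this graph is connected.

\begin{lemma}\label{lem:hier}
\begin{enumerate}
\item[(i)] The labeling $h$ is sufficient. Under it, equivalent scenarios have the same $(\pi,\phi)$.
\item[(ii)] If $\ell$ is sufficient, then $h_{n}$ is a function of $\ell_{n}$, and this function is determined by the $(\pi,\phi)$ of $\ell$.
\item[(iii)] The relation $\sim$ is closed in $\Omega_{K}\times\Omega_{K}$.
\item[(iv)] If $\omega$ and $\omega'$ are connected and some hierarchy of some agent occurs in both, then $\omega\sim\omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take finitely many scenarios. The partitions of their extended types by $h_{n}^{j}$ become finer with $j$, so for some $J$ each $h_{n}^{J}$ determines $h_{n}$. Then $h_{n}^{J+1}$ records the numbers (\ref{suff}) for the labeling $h$. These numbers are thus the same function of $h_{n}$ in all of the scenarios. Both claims follow.

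(ii) The numbers (\ref{suff}) equal $\pi(l)/\pi_{n}(l_{n})$ and $\phi_{n}(x,l)/\pi_{n}(l_{n})$, where $\pi_{n}$ is the marginal of $\pi$. If $h_{-n}^{j}$ is a known function of $\ell_{-n}$, summing them gives (\ref{hier}). The claim follows by induction.

(iii) Let $\omega_{i}\sim\omega_{i}'$ converge to $\omega$ and $\omega'$. Number the values of $h_{n}$ in $\omega_{i}$ by integers up to $K|\Theta_{n}|$, use the same numbers in $\omega_{i}'$, and label null types arbitrarily. Along a subsequence, the resulting maps $\ell$ and $\ell'$ do not depend on $i$. After clearing denominators, sufficiency is a system of polynomial identities in $(\rho,b)$ that hold trivially at null types. So $\ell$ and $\ell'$ are sufficient in the limit, and they have the same $(\pi,\phi)$. Now apply (ii).

(iv) Let $\pi$ and $\pi'$ be the two distributions of $h$. By the proof of (i), they have the same conditional distribution given any $\eta_{n}$ that occurs in both. Hence, for all $\eta$ in the support of $\pi$ and all $n$,
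\begin{equation*}
\pi'(\eta)/\pi(\eta)=\pi_{n}'(\eta_{n})/\pi_{n}(\eta_{n}).
\end{equation*}
In $\omega$, this ratio is thus a function of $\tau_{n}$ for every $n$. Since $p$ has full support and $\lambda$ is independent of $\theta$, it does not depend on $\theta$. By connectedness it is constant, and by hypothesis it is positive. So the support of $\pi$ lies in that of $\pi'$. By symmetry the supports coincide, and the constant is one.
\end{proof}

\subsubsection*{Two implementation lemmas}

\begin{lemma}\label{lem:elicit}
For every finite family of scenarios there are $\zeta>0$ and a mechanism in which each message names a hierarchy, with the following property. In every scenario equivalent to a member of the family, and every $\zeta$-optimal profile, each agent names her true hierarchy.
\end{lemma}

\begin{proof}
Take $J\geq 1$ such that $h_{n}^{J}$ determines $h_{n}$ on the family. For each $j=1,\dots,J$, agent $n$ reports a value of $h_{n}^{j}$ that occurs in the family. Her last report names a hierarchy.

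Define the rule $(j,n)$ as follows. Let $(\hat{P},\hat{\Phi})$ be her level-$j$ report and $\eta$ the others' level-$(j-1)$ reports. Put $\hat{a}(x,\eta)=\hat{\Phi}(x,\eta)/\hat{P}(\eta)$, or $0$ if $\hat{P}(\eta)=0$. Note that $\hat{a}(x^{\circ},\eta)=0$. The rule chooses each $x\neq x^{\circ}$ with probability $1/|X|+\kappa\hat{a}(x,\eta)$, and $x^{\circ}$ otherwise. It pays agent $n$
\begin{equation*}
\frac{B}{2}+\kappa\Big[2\hat{P}(\eta)-\|\hat{P}\|^{2}-\frac{1}{2}\sum_{x}\hat{a}(x,\eta)^{2}\Big]
\end{equation*}
and pays the others nothing. This is feasible for small $\kappa>0$.

Suppose the others' level-$(j-1)$ reports are true, and let $P$ and $a$ correspond to her true $h_{n}^{j}$. Up to a constant, her payoff from this rule is
\begin{equation*}
-\kappa\|\hat{P}-P\|^{2}-\frac{\kappa}{2}\sum_{\eta}P(\eta)\sum_{x}\big(\hat{a}(x,\eta)-a(x,\eta)\big)^{2}.
\end{equation*}
There are finitely many possible reports, so every false one loses at least some $c>0$.

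Use the rule $(j,n)$ with probability proportional to $\delta^{j}$, where $N\bar{u}\delta<c$. Her level-$j$ report enters only the rule $(j,n)$ and the rules of level $j+1$. If the others are truthful at level $j-1$, correcting it gains at least a fixed positive multiple of $\delta^{j}(c-N\bar{u}\delta)$. Take $\zeta$ below all these gains and use induction on $j$.
\end{proof}

The next lemma lets the principal act on what he has elicited without spoiling the elicitation.

\begin{lemma}\label{lem:amplify}
Let $g^{0}$ be a mechanism in which each message of agent $n$ carries a hint in a finite set $L_{n}$. Let $g$ be a mechanism with message sets $L_{n}\times C_{n}$, and let $\zeta,\varepsilon>0$. There is a mechanism $\hat{g}$ with the following property. Suppose that a scenario and maps $\tau_{n}\mapsto\ell_{n}(\tau_{n})\in L_{n}$ satisfy:
\begin{enumerate}
\item[(i)] in every $\zeta$-optimal profile of $g^{0}$, each agent's hint is $\ell_{n}(\tau_{n})$;
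\item[(ii)] in $g$, if the others report $\ell_{-n}(\tau_{-n})$ and use any strategies in $C_{-n}$, then reporting $\ell_{n}(\tau_{n})$ is optimal for $\tau_{n}$ at every fixed $c_{n}\in C_{n}$.
\end{enumerate}
Then $m$'s payoff in any equilibrium of $\hat{g}$ is within $\varepsilon$ of his payoff in some equilibrium of $g$ in which every agent reports $\ell_{n}(\tau_{n})$.
\end{lemma}

\begin{proof}
Agent $n$ sends a message $c_{n}^{0}$ for $g^{0}$, reports $l_{n}^{1},\dots,l_{n}^{R}\in L_{n}$, and sends one $c_{n}\in C_{n}$. She \emph{departs} in round $r$ if $l_{n}^{r}$ differs from the hint of $c_{n}^{0}$. The mechanism does one of four things.
\begin{itemize}
\item With probability $\alpha_{0}$ it applies $g^{0}$ to $c^{0}$.
\item With probability $\alpha$ it chooses $x^{\circ}$ and pays $B$ to every agent, except those who depart in the first round in which anyone departs.
\item With probability $\alpha$ it chooses $x^{\circ}$ and pays each agent $B/R$ for every round in which she does not depart.
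\item Otherwise it draws $r$ uniformly and applies $g$ to $(l^{r},c)$.
\end{itemize}
Choose small $\alpha_{0},\alpha>0$ with $2\alpha B\leq\alpha_{0}\zeta$ and $2\bar{v}(\alpha_{0}+2\alpha)\leq\varepsilon$. Then choose $R\geq 2\bar{u}/(\alpha B)$.

Consider an equilibrium. Apart from its effect in $g^{0}$, a change of $c_{n}^{0}$ changes agent $n$'s payoff by at most $2\alpha B$. So the marginal profile on $c^{0}$ is $\zeta$-optimal, and by (i) all hints are correct.

Suppose that nobody ever departs before round $r$, and that $\tau_{n}$ uses a message that departs in round $r$. Let her correct $l_{n}^{r}$ alone. Let $\vartheta$ be her probability that someone else departs in round $r$. She gains at least $\alpha B\vartheta$ from the second item and $\alpha B/R$ from the third. In the fourth item, by (ii), she would not lose in expectation if the others' round-$r$ reports were replaced by true ones. Her loss there is therefore at most $2\bar{u}\vartheta/R\leq\alpha B\vartheta$. The correction is strictly profitable, a contradiction.

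By induction nobody departs. Each $c_{n}$ is then optimal given true labels, and by (ii) the resulting profile is an equilibrium of $g$. It determines the outcome with probability $1-\alpha_{0}-2\alpha$.
\end{proof}

\subsubsection*{The guarantee}

\begin{lemma}\label{lem:class}
For every scenario $\omega$ and $\varepsilon>0$ there is a mechanism $g$ with $\psi(g,\omega')>\V-\varepsilon$ for all $\omega'\sim\omega$.
\end{lemma}

\begin{proof}
Label every $\omega'\sim\omega$, of any size, by $h$. By Lemma \ref{lem:hier}(i), these threats have the same $\pi$ and the same polytope of pairs $(q,t)$ satisfying (\ref{LPIC}). Their programs (\ref{LP}) differ only in $w$. A public mixture of equivalent scenarios is equivalent to them, so the set of vectors $w$ that arise is convex. For each such $w$, the maximum in (\ref{LP}) is at least $\V$. By the minimax theorem, with signs reversed, one pair $(q,t)$ in the polytope yields at least $\V$ for all of them.

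Apply Lemma \ref{lem:amplify} with precision $\varepsilon/2$ to this direct mechanism, with trivial sets $C_{n}$ and with $g^{0}$ from Lemma \ref{lem:elicit}. Condition (ii) follows from (\ref{LPIC}) and sufficiency.
\end{proof}

It remains to deal with all equivalence classes at once. An agent's hierarchy does not identify the class continuously, because a scenario can be nearly disconnected. A second use of the minimax theorem avoids this problem.

\begin{lemma}\label{lem:uniform}
For every $K$, $\ \sup_{g}\min_{\omega\in\Omega_{K}}\psi(g,\omega)\geq\V$.
\end{lemma}

\begin{proof}
\textit{Step 1: a fixed distribution of scenarios.} Apply the minimax theorem to finite lotteries of mechanisms and Borel probabilities $\nu$ on $\Omega_{K}$, with the weak$^{\ast}$ topology. In view of (\ref{lottery}), it suffices to show that $\sup_{g}\int\psi(g,\omega)\,d\nu\geq\V$ for every $\nu$.

Every agent knows which component of the support of $\rho$ contains $\lambda$. So $\psi(g,\omega)$ is the average of $\psi(g,\cdot)$ over the scenarios obtained by conditioning on the components. This decomposition is continuous where the support is fixed, and hence Borel. We may therefore assume that $\nu$ is carried by connected scenarios.

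\textit{Step 2: finitely many mechanisms.} Fix $\varepsilon>0$. Let $O(g)$ be the set of $\omega\in\Omega_{K}$ such that $\psi(g,\omega')>\V-\varepsilon$ for all $\omega'\in\Omega_{K}$ equivalent to $\omega$. Its complement is the projection of the set $\{(\omega,\omega'):\omega\sim\omega',\ \psi(g,\omega')\leq\V-\varepsilon\}$, which is compact by Lemma \ref{lem:hier}(iii). So $O(g)$ is open. By Lemma \ref{lem:class} and compactness, finitely many sets $O(g_{1}),\dots,O(g_{I})$ cover $\Omega_{K}$.

The sets $O_{i}=O(g_{i})\setminus\bigcup_{i'<i}O(g_{i'})$ form a Borel partition of $\Omega_{K}$, and each is a union of equivalence classes. By inner regularity there are sets $\mathcal{K}_{i}\subset O_{i}$ of connected scenarios with $\nu(\bigcup_{i}\mathcal{K}_{i})\geq 1-\varepsilon$, such that each $\mathcal{K}_{i}$ is a finite union of compact sets on which the support of $\rho$ is constant. In particular, the support is locally constant on $\mathcal{K}_{i}$.

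\textit{Step 3: eliciting the index.} Let $\omega\in\mathcal{K}_{i}$ and $\omega'\in\mathcal{K}_{i'}$ with $i\neq i'$. By Lemma \ref{lem:hier}(iv), no hierarchy of any agent occurs in both. Take the mechanism and the $\zeta$ that Lemma \ref{lem:elicit} gives for $\{\omega,\omega'\}$. Interim payoffs are continuous on $\mathcal{K}_{i}$, uniformly in the strategies. So a $\zeta/2$-optimal profile at a scenario of $\mathcal{K}_{i}$ near $\omega$ is $\zeta$-optimal at $\omega$, and likewise near $\omega'$. In such profiles, each agent uses disjoint sets of messages in the two neighborhoods.

Cover each compact set $\mathcal{K}_{i}\times\mathcal{K}_{i'}$ by finitely many products of such neighborhoods. Let $g^{0}$ be the uniform lottery over all the corresponding mechanisms, or a constant mechanism if there are none. For small $\zeta^{0}>0$, no message of an agent in $g^{0}$ is used both in a $\zeta^{0}$-optimal profile at a scenario of $\mathcal{K}_{i}$ and in one at a scenario of $\mathcal{K}_{i'}$. We can thus attach hints in $\{1,\dots,I\}$ to the messages so that, on $\mathcal{K}_{i}$, all hints in $\zeta^{0}$-optimal profiles equal $i$.

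\textit{Step 4: acting on the index.} Let $g$ ask each agent for an index and for a message in each of $g_{1},\dots,g_{I}$. It applies $g_{i}$ if a strict majority names $i$, and $g_{1}$ if there is no majority. Take $\hat{g}$ from Lemma \ref{lem:amplify}. For $\omega\in\mathcal{K}_{i}$, the constant labels $\ell_{n}=i$ satisfy (i) by Step 3, and they satisfy (ii) because $N\geq 3$. An equilibrium of $g$ in which all agents name $i$ induces an equilibrium of $g_{i}$. Hence $\psi(\hat{g},\omega)\geq\V-2\varepsilon$ on $\bigcup_{i}\mathcal{K}_{i}$, and $\int\psi(\hat{g},\omega)\,d\nu\geq\V-2\varepsilon-2\bar{v}\varepsilon$.
\end{proof}

We can now prove the proposition. Suppose $m$ posts a standard mechanism $g$, the rivals post mechanisms within the given bound, and the agents play any continuation equilibrium. Let agent $n$, after seeing her signals, draw independently for each of her types a vector of messages to the rivals, from the marginal of her strategy. Let $\lambda_{n}$ consist of her signals and this list. She sends the entry for her actual type, and she draws her message to $m$ from its conditional distribution given her type, her signals and that entry. This reproduces her strategy.

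The profile $\lambda$ is independent of $\theta$, and $(\theta,\lambda)$ determines the distribution of $y$. We obtain a scenario $\omega\in\Omega_{K}$, where $K$ depends on the bound but not on $g$. An agent can change her message to $m$ without affecting the rivals' terms. So the messages to $m$ form an equilibrium of $g$ in $\omega$, and $m$ earns at least $\psi(g,\omega)$. Choose $g$ by Lemma \ref{lem:uniform}. $\blacksquare$

\subsection*{Appendix D: Proof of Theorem \ref{thm:folk}}

Let $z$ be an $\varepsilon$-equilibrium allocation, with $\varepsilon\geq 0$. It is an average of IC allocations by Lemma \ref{lem:IC}, so it is IC. Given $m$ and $\delta>0$, choose a bound that the rivals' mechanisms respect with probability at least $1-\delta$. By Proposition \ref{prop:guarantee}, $m$ has a deviation worth at least $\V^{m}-\delta-2\bar{v}\delta$. Letting $\delta\rightarrow 0$ gives $v^{m}(z)\geq\V^{m}-\varepsilon$. This proves (a) and one inclusion in (c), without Assumption \ref{ass}.

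If $z\in Z^{\ast}$ is strict, choose threats with $W^{m}<v^{m}(z)$. For general $z\in Z^{\ast}$ and $\varepsilon>0$, choose threats with $W^{m}\leq v^{m}(z)+\varepsilon$. Proposition \ref{prop:DRM} then gives (b) and the other inclusion in (c). $\blacksquare$

\subsection*{Appendix E: Proof of Proposition \ref{prop:e}}

Let $x^{\circ}=0$ and take any threat against principal 1. Agent 1's label determines her expected cost of $x=1$. The cost is $2$ for type L and $c=\E[y\mid\tau_{1}]\in[0,1]$ for type H. Let $\Psi$ be the distribution function of $c$ given H, and put $s=\max_{r\in[0,1]}(1-r)\Psi(r)$. Offering her the price $r$ for $x=1$ is feasible in (\ref{LP}), so $W^{1}\geq(s+\E c)/2$. Since $\Psi(r)\leq s/(1-r)$,
\begin{equation*}
s+\E c\geq s+\int_{0}^{1-s}\Big(1-\frac{s}{1-r}\Big)dr=1+s\ln s\geq 1-\frac{1}{e}.
\end{equation*}
Equality requires $\Psi$ to equal $\Psi^{\ast}(r)=\min\{1,e^{-1}/(1-r)\}$ almost everywhere. This is impossible for a step function.

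Conversely, let agent 1 alone receive a signal $c\in[0,1]$ with a finitely supported distribution $\Psi$. Let $y=1$ with probability $c$, and use the identity labeling. Take any feasible $(q,t)$. Let $q_{\mathrm{L}}$ be the smallest interim probability of $x=1$ among the extended types $(\mathrm{L},c)$. Given L, principal 1 earns at most $-3q_{\mathrm{L}}$.

The likelihood ratio between the beliefs of H and L is at most $3$. By imitating L, each $(\mathrm{H},c)$ therefore secures $-3q_{\mathrm{L}}$. Adding $3q_{\mathrm{L}}$ to the interim payments of these types gives an incentive compatible and individually rational mechanism for buying a good worth $1$ from a seller with cost $c$. A posted price is optimal among such mechanisms (Riley and Zeckhauser (1983)), so its profit is at most $s$. Given H, principal 1 thus earns at most $s+3q_{\mathrm{L}}+\E c$. Hence $W^{1}\leq(s+\E c)/2$.

Round a variable with distribution $\Psi^{\ast}$ up to a fine grid. Then $s\leq 1/e$, and $\E c$ approaches $1-2/e$. So $\V^{1}=(1-1/e)/2$.

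Finally, the constant threat $x=1$ shows that $\V^{2}\leq 0$. The constant allocation with $x=0$, no payments and $\Pr(y=1)=\alpha$ is IC and gives the principals $(\alpha/2,1)$. By Theorem \ref{thm:folk}, it is an equilibrium allocation whenever $\alpha/2>\V^{1}$, and no equilibrium gives principal 1 less than $\V^{1}$. $\blacksquare$

\subsection*{Appendix F: Proof of Theorem \ref{thm:sep}}

\textit{Necessity.} The function $f_{n}$ does not depend on $y$, and $\lambda$ is independent of $\theta$. By induction, $h_{n}$ is the same function of $\theta_{n}$ in every scenario. So all scenarios are equivalent, and by Lemma \ref{lem:hier}(ii), $h$ is the labeling that defines $\mathcal{Q}^{m}$. Let $(q,t)$ attain $\V_{\mathrm{sep}}^{m}$, and apply Lemmas \ref{lem:elicit} and \ref{lem:amplify} to it. By the reduction at the end of Appendix C, the resulting mechanism earns at least $v^{m}(q,t;b)-\varepsilon$ in any continuation equilibrium against any mechanisms, where $b(\theta)$ is the distribution of the rivals' decisions. By Lemma \ref{lem:IC}, $b\in\mathcal{B}^{m}$. So every equilibrium gives $m$ at least $\V_{\mathrm{sep}}^{m}$, and its allocation is IC.

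\textit{Sufficiency.} By the minimax theorem, some $b\in\mathcal{B}^{m}$ satisfies $\max_{\mathcal{Q}^{m}}v^{m}(\cdot\,;b)=\V_{\mathrm{sep}}^{m}$. Let $\mu^{m}$ satisfy (\ref{IC}) and generate $b$. Modify the DRMs of Appendix B so that the secret used against $m$ is a profile $d$ drawn from $\mu^{m}$. When $m$ is named, each rival $k$ sets the terms $d^{k}(\hat{\theta})$ and does not pay (\ref{score}). By separability and (\ref{IC}) with $\hat{\theta}_{n}^{m}=\theta_{n}$, truthful reports to the rivals are optimal whatever an agent sends to $m$. The rest of Appendix B is unchanged, and it bounds $m$'s deviation payoff by $\V_{\mathrm{sep}}^{m}$.

\textit{Nonemptiness.} Let every principal independently use his maximizing pair $(q,t)$. The allocation is IC by separability and sufficiency of the labelings. The rivals' marginal then lies in $\mathcal{B}^{m}$, so each $m$ receives at least $\V_{\mathrm{sep}}^{m}$. $\blacksquare$

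\subsection*{Appendix G: Proof of Theorem \ref{thm:standard}}

\textit{Part (a).} If the rival sends no signals, the scenario constructed at the end of Appendix C has independent $\lambda_{n}$. Such scenarios are connected and form a compact subset of $\Omega_{K}$. The proof of Lemma \ref{lem:class} applies within their public mixtures, with $\V_{\mathrm{ind}}^{m}$ in place of $\V$. The proof of Lemma \ref{lem:uniform} then applies to this compact subset. Hence $\V_{\mathrm{Y}}^{m}\geq\V_{\mathrm{ind}}^{m}$.

For the converse, take a threat $(\omega,\ell)$ that mixes scenarios $\omega_{1},\dots,\omega_{I}$ with independent signals. The rival uses the following mechanism. Each agent names an index $i$, reports a type, and chooses a positive-probability signal for each of the $I$ scenarios. She also chooses a function that assigns a bonus in $\{0,\Delta_{n+1}\}$ to each type and signal that agent $n+1$ (modulo $N$) might submit. The rival takes the index $i$ named by a majority, or $i=1$ if there is none, and draws $y$ as in $\omega_{i}$ at the submitted types and signals. He pays agent $n$ her bonus plus (\ref{score}) with $B-\Delta_{n}$ in place of $B$.

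Let $m$ post any standard $g$. As in Appendix B, $g$ has an equilibrium in $\omega$ that gives him at most $W^{m}(\omega,\ell)$. So it has such an equilibrium $\sigma$ in some $\omega_{i}$. Let $U_{n}(\theta_{n},\lambda_{n})$ be the interim expectation of $F_{n}+t_{n}^{m}$ under $\sigma$. Two extended types with the same $\theta_{n}$ have the same beliefs about the others' extended types and can imitate each other. Their values of $U_{n}$ therefore differ by at most $\Delta_{n}$.

Let all agents name $i$, report their types, draw their own signals as in $\omega_{i}$, and play $\sigma$. Agent $n-1$ does not care about agent $n$'s bonus. Let her randomize, independently of everything else, so that its expectation is $\max_{\lambda_{n}'}U_{n}(\theta_{n},\lambda_{n}')-U_{n}(\theta_{n},\lambda_{n})$. Agent $n$ is then indifferent among signals, each followed by its optimal message to $m$. A false type gains her at most $2\Delta_{n}$ through $y$ and the bonus, and for large $B$ it costs at least that much in score. This is a continuation equilibrium, so $\V_{\mathrm{Y}}^{m}\leq W^{m}(\omega,\ell)$.

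\medskip

\textit{Part (b).} We use the following theorem of Condon and Lipton (1989); Rote (2024) gives a full proof. From a two-counter machine one can compute a finite set $Q$, a state $q_{0}$, a subset $Q_{+}$ and rational stochastic matrices $P_{1},P_{2}$ on $Q$ with the following property. For a word $\mathbf{w}$, let $P_{\mathbf{w}}$ be the product of its matrices. If the machine halts, then $P_{\mathbf{w}}(q_{0},Q_{+})\geq 0.9$ for some $\mathbf{w}$. Otherwise $P_{\mathbf{w}}(q_{0},Q_{+})\leq 0.1$ for all $\mathbf{w}$. Add a third letter whose matrix $P_{3}$ sends every state to $q_{0}$. This preserves the property. Let $P_{0}$ be the identity.

Agent 1's type is uniform on $\{0,1,2,3\}$. Agents 2 and 3 have one type each, and they and principal 2 have payoff zero. Principal 1 chooses a column vector $x\in\{0,1\}^{Q}$. Principal 2 chooses $(q,j)\in(Q\cup\{\varnothing\})\times\{0,1\}$. Let
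\begin{equation*}
F_{1}=\one\{q\neq\varnothing\}\,(P_{\theta_{1}}x)(q)-j,\qquad
G^{1}=
\begin{cases}
\one\{q=\varnothing\text{ or }q\in Q_{+}\} & \text{if }\theta_{1}=0,\\
\one\{q\neq\varnothing\} & \text{otherwise.}
\end{cases}
\end{equation*}

\textit{If the machine does not halt.} Let principal 2 ask agent 2 for a pair $(q,j)$. Agent 1 can accept it or take $(\varnothing,0)$, without seeing it. Given any mechanism of principal 1, let agents 2 and 3 send him fixed messages. For a row vector $r\in\Delta(Q)$, let $U(r)\in[0,1]$ be the maximum of $\E[rx]$ over agent 1's messages to him. Let $\mathcal{R}$ be the closure of the set of rows $P_{\mathbf{w}}(q_{0},\cdot)$. It is compact and invariant under every $P_{a}$. Let $r^{\ast}$ maximize $U$ on $\mathcal{R}$.

Agent 2 draws $q$ from $r^{\ast}$ and sets $j=1$ with probability $U(r^{\ast})$. Accepting is worth $0$ to type $0$, and $U(r^{\ast}P_{a})-U(r^{\ast})\leq 0$ to type $a\geq 1$. So there is a continuation equilibrium in which exactly type $0$ accepts. Principal 1 earns $r^{\ast}(Q_{+})/4$. Hence $\V_{\mathrm{Y}}^{1}\leq 1/40$.

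\textit{If the machine halts.} For a nonnegative row vector $r$ of mass $|r|\leq 1$ and $\delta\in(0,1)$, let $H(r)=\sup_{\mathbf{w}}\delta^{|\mathbf{w}|}rP_{\mathbf{w}}\one_{Q_{+}}$, over words in the letters $1,2,3$. Using the reset letter, we can take $\delta$ so close to one that $0.8|r|\leq H(r)\leq|r|$ for all $r$. Moreover,
\begin{equation}
H(r)=\max\Big\{r(Q_{+}),\ \delta\max_{a\geq 1}H(rP_{a})\Big\}.  \label{bellman}
\end{equation}
Choose $T$ with $2\delta^{T}\leq 0.1(\delta^{-1}-1)$. Principal 1 lets agent 1 choose a word of length at most $T$, and he draws $x$ with mean $\delta^{|\mathbf{w}|}P_{\mathbf{w}}\one_{Q_{+}}$. The associated function $U$ satisfies $0\leq H-U\leq\delta^{T}$.

Take any mechanism of principal 2 and any continuation equilibrium. For each type $a$, among the messages to principal 2 that she uses, take one that is worst for principal 1. Let $r_{a}$ be the resulting distribution of $q$, restricted to $Q$. Principal 1 earns at least
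\begin{equation}
\tfrac{1}{4}\Big(1-|r_{0}|+r_{0}(Q_{+})+\sum_{a\geq 1}|r_{a}|\Big).  \label{pay}
\end{equation}
If $H(r_{0})=r_{0}(Q_{+})$, this is at least $1/5$. Otherwise, by (\ref{bellman}), $H(r_{0}P_{a})=H(r_{0})/\delta$ for some $a\geq 1$. Adding the conditions that types $0$ and $a$ do not gain from each other's message to principal 2 gives
\begin{equation*}
U(r_{a}P_{a})-U(r_{a})\geq U(r_{0}P_{a})-U(r_{0}).
\end{equation*}
By (\ref{bellman}), the left side is at most $(\delta^{-1}-1)H(r_{a})+\delta^{T}$. The right side is at least $(\delta^{-1}-1)H(r_{0})-\delta^{T}$. So $|r_{a}|\geq 0.8|r_{0}|-0.1$, and (\ref{pay}) is at least $7/40$. Hence $\V_{\mathrm{Y}}^{1}\geq 7/40$.

The set of two-counter machines that do not halt is not recursively enumerable. Both claims follow. $\blacksquare$

\section*{References}

\begingroup\small\singlespacing\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

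Abreu, D. and H. Matsushima (1992a). Virtual implementation in iteratively undominated strategies: Complete information. \textit{Econometrica} 60.

Abreu, D. and H. Matsushima (1992b). Virtual implementation in iteratively undominated strategies: Incomplete information. Working paper.

Attar, A., E. Campioni, T. Mariotti and A. Pavan (2025). Keeping the agents in the dark: Competing mechanisms, private disclosures, and the revelation principle. Working paper.

Attar, A., E. Campioni and G. Piaser (2019). Private communication in competing mechanism games. \textit{Journal of Economic Theory} 183.

Bergemann, D., S. Morris and S. Takahashi (2017). Interdependent preferences and strategic distinguishability. \textit{Journal of Economic Theory} 168.

Brooks, B. and S. Du (2020). A strong minimax theorem for informationally-robust auction design. Working paper.

Brooks, B. and S. Du (2024). On the structure of informationally robust optimal mechanisms. \textit{Econometrica} 92.

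Condon, A. and R. Lipton (1989). On the complexity of space bounded interactive proofs. \textit{Proceedings of FOCS}.

Condorelli, D. and B. Szentes (2020). Information design in the holdup problem. \textit{Journal of Political Economy} 128.

Cr\'{e}mer, J. and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \textit{Econometrica} 56.

Epstein, L. and M. Peters (1999). A revelation principle for competing mechanisms. \textit{Journal of Economic Theory} 88.

Fan, K. (1953). Minimax theorems. \textit{Proceedings of the National Academy of Sciences} 39.

Han, S. (2023). Robust equilibria in general competing mechanism games. arXiv:2109.13177.

Han, S. and A. Leal (2024). Competing mechanisms in games played through agents: Theory and experiment. arXiv:2403.03317.

Johnson, S., J. Pratt and R. Zeckhauser (1990). Efficiency despite mutually payoff-relevant private information: The finite case. \textit{Econometrica} 58.

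Kneser, H. (1952). Sur un th\'{e}or\`{e}me fondamental de la th\'{e}orie des jeux. \textit{Comptes Rendus de l'Acad\'{e}mie des Sciences} 234.

Peters, M. (2014). Competing mechanisms. \textit{Canadian Journal of Economics} 47.

Peters, M. and C. Troncoso-Valverde (2013). A folk theorem for competing mechanisms. \textit{Journal of Economic Theory} 148.

Prat, A. and A. Rustichini (2003). Games played through agents. \textit{Econometrica} 71.

Rabin, T. and M. Ben-Or (1989). Verifiable secret sharing and multiparty protocols with honest majority. \textit{Proceedings of STOC}.

Riley, J. and R. Zeckhauser (1983). Optimal selling strategies: When to haggle, when to hold firm. \textit{Quarterly Journal of Economics} 98.

Rote, G. (2024). Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035.

Shamir, A. (1979). How to share a secret. \textit{Communications of the ACM} 22.

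Szentes, B. (2010). A note on ``Mechanism games with multiple principals and three or more agents''. Working paper.

Whitmeyer, M. (2026). Principal revelations of the revelation principle. arXiv:2611.30612.

Yamashita, T. (2010). Mechanism games with multiple principals and three or more agents. \textit{Econometrica} 78.

\endgroup

\end{document}
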